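# A short proof of the weak coupling limit for the copolymer with adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pétrélis proved that, at weak coupling, the free energy and the critical curve of a random copolymer with a random adsorbing layer converge to those of a Brownian copolymer with a deterministic local-time reward. We give a short, self-contained proof. We cut the path at its first zero after an independent memoryless clock rings. The block lengths are then geometric for the walk and exponential for Brownian motion, with the same arcsine-distributed rate, so the two laws can be compared pointwise. The proof needs weaker assumptions on the disorder and gives a rate of convergence.

## 1. Introduction

### 1.1 The theorem

Let $S$ be the simple symmetric random walk started at $0$. Put $\Lambda_i=\operatorname{sign}S_i$ if $S_i\ne0$, and $\Lambda_i=\Lambda_{i-1}$ otherwise. Fix an integer $K\ge0$. The disorder consists of i.i.d. variables $(w_i)_{i\ge1}$ and, independently, i.i.d. vectors $(\gamma_i^{-K},\dots,\gamma_i^K)_{i\ge1}$. We assume that, for some $t_0>0$ and all $j$,

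$$\mathbb Ew_1=0,\qquad \mathbb Ew_1^2=1,\qquad \mathbb Ee^{t_0|w_1|}<\infty,\qquad \mathbb Ee^{t_0|\gamma_1^j|}<\infty .$$

Set $\Sigma=\sum_j\mathbb E\gamma_1^j$.

Let $B$ and $R$ be independent standard Brownian motions. Let $L$ be the local time of $B$ at $0$, normalised so that $|B|-L$ is a martingale. We write $E$ for expectation over the paths $S,B$, and $\mathbb E$ for expectation over the disorder $w,\gamma,R$. For $\lambda>0$ and $\beta,\mu,h\in\mathbb R$, the free energies are

$$\Phi(\beta,\lambda,h)=\limsup_{N\to\infty}\frac1N\,\mathbb E\log E\exp\Big(\lambda\sum_{i=1}^N(w_i+h)\Lambda_i+\beta\sum_{i=1}^N\sum_{j=-K}^K\gamma_i^j\mathbf 1_{\{S_i=j\}}\Big),$$

$$\tilde\Phi(\mu,\lambda,h)=\limsup_{t\to\infty}\frac1t\,\mathbb E\log E\exp\Big(\lambda\int_0^t\operatorname{sign}(B_s)\,(dR_s+h\,ds)+\mu L_t\Big).$$

In [5] they are defined as almost sure and $L^1$ limits, which have these values. We use upper limits so that no existence theorem is needed.

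The excess free energies are $\Psi=\Phi-\lambda h$ and $\tilde\Psi=\tilde\Phi-\lambda h$. The critical points are

$$h_c^\beta(\lambda)=\inf\{h\ge0:\Psi(\beta,\lambda,h)=0\},\qquad K_c^\mu=\inf\{h\ge0:\tilde\Psi(\mu,1,h)=0\}.$$

**Theorem 1.** *Let $\beta\in\mathbb R$, $\lambda>0$ and $h\ge0$. As $a\downarrow0$,*

$$\frac{\Phi(a\beta,a\lambda,ah)}{a^2}=\tilde\Phi(\beta\Sigma,\lambda,h)+O(a^{1/4}),\qquad \frac{h_c^{a\beta}(a)}{a}=K_c^{\beta\Sigma}+O(a^{1/4}).$$

### 1.2 Previous work

Bolthausen and den Hollander [1] proved both limits for $\beta=0$ and $w_i=\pm1$, by a four-step coarse-graining scheme. Giacomin and Toninelli [4] passed to more general charges by interpolation.

With adsorption, the two limits are the main theorem of Pétrélis [5]. There $w_1$ is bounded and symmetric, and the $\gamma_1^j$ are independent with all exponential moments finite. His proof makes six successive comparisons of Hamiltonians, with three nested small parameters. It uses strong approximation theorems for partial sums and for local times, and several stopped supermartingales. It also imports two central estimates from [1], including a Radon–Nikodym bound between the coarse-grained walk and coarse-grained Brownian motion.

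Caravenna and Giacomin [2] extended the scheme of [1] to general renewal processes with tail exponent in $(0,1)$, without adsorption. Caravenna, Toninelli and Torri [3] used a related scheme for pinning models. To our knowledge, [5] contains the only previous proof with adsorption. None of these limit theorems includes a rate of convergence to the continuum model.

### 1.3 What is new

The main contribution is the proof, which has one auxiliary scale and three steps.

1. Make the charges Gaussian and the layer deterministic (Section 3).
2. Cut the path into i.i.d. blocks with a random clock, and keep one sign and one constant reward per block. A single lemma bounds the error for both models and in both directions (Sections 4 and 5).
3. Compare the two block-length laws pointwise, using exact formulas (Section 6).

The random clock is the source of the simplification. The blocks are exactly i.i.d., so the error in step 2 is bounded by a geometric series. Step 3 reduces to comparing $(1-x)^n$ with $e^{-xn}$. No invariance principle, strong approximation, local limit theorem or renewal theorem is used, and no result from [1]–[5].

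The error term in Theorem 1 and the weaker hypotheses are by-products. We do not claim that the exponent $1/4$ is optimal. The exact formulas are specific to the simple random walk, so we do not recover the general renewals of [2].

Several ideas are borrowed. Erasing short excursions and absorbing the error by Hölder's inequality comes from [1]. Paying for errors with a shift of the pinning strength comes from [5]. Step 1 uses Lindeberg's replacement method, in the spirit of [4]. Excursions straddling an independent exponential time are a classical subject (see [6]), and we claim no novelty for the formulas of Section 4 themselves.

## 2. Reduction to a comparison inequality

Throughout,

$$\varepsilon=a^{1/4},\qquad\theta=1+\varepsilon .$$

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $a$ or on the length of the polymer.

To locate the critical curve, every error must be absorbed into the parameters. The following statement does this.

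**Proposition 2.** *For every $Q\ge1$ there are $C,a_0>0$ such that, for $0<a<a_0$, $|\beta|,|h|\le Q$ and $0<\lambda\le Q$,*

$$\tilde\Psi(\beta\Sigma-C\varepsilon,\ \theta^{-2}\lambda,\ h+Ca)\ \le\ \frac{\Psi(a\beta,a\lambda,ah)}{a^2}\ \le\ \tilde\Psi(\beta\Sigma+C\varepsilon,\ \theta^{2}\lambda,\ h-Ca).$$

We first deduce Theorem 1. Put $\Delta_i=\mathbf 1_{\{\Lambda_i=-1\}}$ for the walk and $\Delta(s)=\mathbf 1_{\{B_s<0\}}$ for Brownian motion. The sign equals $1-2\Delta$, and $w$ and $R$ are centred. Hence $\Psi$ and $\tilde\Psi$ are the free energies of

$$Z_N=E\exp\Big(-2\lambda\sum_{i=1}^N(w_i+h)\Delta_i+\beta\sum_{i=1}^N\sum_{j}\gamma_i^j\mathbf 1_{\{S_i=j\}}\Big),$$

$$\tilde Z_t=E\exp\Big(-2\lambda\int_0^t\Delta(s)(dR_s+h\,ds)+\mu L_t\Big).$$

The next lemma collects standard properties.

**Lemma 3.**

1. *$\Psi$ and $\tilde\Psi$ are nonnegative and nonincreasing in $h$. The upper limits defining them may be taken along even integers.*
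2. *$\tilde\Psi(a\mu,a\lambda,ah)=a^2\tilde\Psi(\mu,\lambda,h)$ for all $a>0$.*
3. *$\tilde\Psi$ and $\mu\mapsto K_c^\mu$ are finite and locally Lipschitz. For $h\ge0$, we have $\tilde\Psi(\mu,\lambda,h)=0$ if and only if $h\ge\lambda K_c^{\mu/\lambda}$.*

*Proof.* (1) Monotonicity is clear. For nonnegativity, restrict to the event $\{S_i>K\text{ for }K<i\le N\}$, or to $\{L_1\le1,\ B>0\text{ on }[1,t]\}$. These have probability at least $cN^{-1/2}$ and $ct^{-1/2}$. On them the $\mathbb E$-mean of the exponent is bounded, so Jensen's inequality gives the claim.

Clearly $\mathbb E\log Z_N$ has bounded increments. In the continuum, let $t\le t'\le t+2$. Given the path up to time $t$, the increment $L_{t'}-L_t$ is stochastically smaller than $L_2$. The ratio $\tilde Z_{t'}/\tilde Z_t$ is the Gibbs average of the weight collected on $[t,t']$. Averaging over the increments of $R$ after $t$, and using Jensen's inequality in both directions, gives

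$$|\mathbb E\log\tilde Z_{t'}-\mathbb E\log\tilde Z_t|\le\log Ee^{|\mu|L_2}+4\lambda|h|+4\lambda^2 .$$

So even integers suffice.

(2) This is Brownian scaling of $B$ and $R$.

(3) Let $D_t=\exp(\mu L_t-4\mu^2\int_0^t\Delta(s)ds)$. We claim that $ED_t\le2$, which is trivial for $\mu\le0$. For $\mu>0$, let $g(x)=1+e^{4\mu\min(x,0)}\in[1,2]$. In the Itô–Tanaka formula the local-time terms cancel, leaving

$$d\big(g(B_t)D_t\big)=D_t\,g'(B_t)\,dB_t+4\mu^2D_t\,(e^{4\mu B_t}-1)\Delta(t)\,dt .$$

Thus $g(B)D$ is a positive supermartingale, and the claim follows. Since $\mathbb E\tilde Z_t=E\exp(\mu L_t+2\lambda(\lambda-h)\int_0^t\Delta(s)ds)$, Jensen's inequality gives

$$\tilde\Psi(\mu,\lambda,h)\le\max\{0,\ 4\mu^2+2\lambda(\lambda-h)\}.$$

So $\tilde\Psi$ is finite and $K_c^\mu\le1+2\mu^2$.

The function $\tilde\Psi$ is jointly convex in the variables $(\mu,\lambda,\lambda h)$, hence locally Lipschitz. The set $\{(\mu,h):h\ge0,\ \tilde\Psi(\mu,1,h)\le0\}$ is closed and convex, and by (1) it is the epigraph of $K_c$. So $K_c$ is convex and finite, hence locally Lipschitz. The last assertion now follows from (2). ∎

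*Proof of Theorem 1 from Proposition 2.* The first statement follows because $\tilde\Psi$ is locally Lipschitz. For the second, take $\lambda=1$ and $Q=|\beta|+K_c^{\beta\Sigma}+1$. Set

$$h_\pm=\theta^{\pm2}K_c^{\mu_\pm}\pm Ca,\qquad\text{where }\ \mu_\pm=\theta^{\mp2}(\beta\Sigma\pm C\varepsilon).$$

By Lemma 3(3), $h_\pm=K_c^{\beta\Sigma}+O(\varepsilon)$. For small $a$, Proposition 2 and Lemma 3 give $\Psi(a\beta,a,ah_+)=0$, and $\Psi(a\beta,a,ah)>0$ whenever $0\le h<h_-$. Hence $h_-\le h_c^{a\beta}(a)/a\le h_+$. ∎

The rest of the paper proves Proposition 2. From now on $N$ is a positive even integer.

## 3. Gaussian charges and a deterministic layer

We use a common notation for the two paths $X\in\{S,B\}$.

* For $X=S$, a *potential* is a function $v:\mathbb Z\to\mathbb R$ vanishing outside $[-K,K]$. Put $A_n=\sum_{i=1}^nv(S_i)$, $\bar v=\sum_jv(j)$, $\|v\|=\max_j|v(j)|$ and $\Delta(s)=\Delta_{\lceil s\rceil}$.
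* For $X=B$, a *potential* is a number $v$. Put $A_t=vL_t$, $\bar v=v$ and $\|v\|=|v|$.

In both cases define

$$\mathcal E_N(\eta)=-2\lambda\int_0^N\eta(s)(dR_s+h\,ds),\qquad H_N=\mathcal E_N(\Delta)+A_N,$$

$$F^X(v,\lambda,h)=\limsup_{N}\frac1N\,\mathbb E\log Ee^{H_N}.$$

Thus $F^B=\tilde\Psi$, while $F^S$ is the free energy of the walk with standard Gaussian charges $R_i-R_{i-1}$ and potential $v$.

**Lemma 4.** *For $|j|\le K$, let $v^-(j)=\beta\,\mathbb E\gamma_1^j$ and $v^+(j)=\log\mathbb Ee^{\beta\gamma_1^j}$. There is $C_0$ such that, for all small $|\beta|,\lambda$ and all $h$,*

$$F^S(v^-,\lambda,h+C_0\lambda^2)\le\Psi(\beta,\lambda,h)\le F^S(v^+,\lambda,h-C_0\lambda^2).$$

*Proof.* Fix $w$. Since $\log Z_N$ is convex in $\gamma$, replacing $\gamma$ by its mean can only decrease $\mathbb E_\gamma\log Z_N$. This produces the potential $v^-$. The bound $\mathbb E_\gamma\log Z_N\le\log\mathbb E_\gamma Z_N$ produces $v^+$.

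Now replace the charges one at a time. Let $\xi,\xi'$ be the variables $-2\lambda w_i$ and $-2\lambda(R_i-R_{i-1})$, in either order. With the other charges fixed, the log-partition function depends on this variable through $\varphi(x)=\log(\alpha+\alpha'e^x)$, where $\alpha,\alpha'>0$. From $0<\varphi'<1$ and $\varphi''=\varphi'(1-\varphi')$ we get

$$|\varphi'''|\le\varphi',\qquad e^{-|x|}\varphi'(0)\le\varphi'(x)\le e^{|x|}\varphi'(0).$$

The first two moments of $\xi$ and $\xi'$ agree. So, for small $\lambda$, Taylor's formula gives

$$\mathbb E\varphi(\xi)-\mathbb E\varphi(\xi')\le\tfrac16\varphi'(0)\,\mathbb E\big[|\xi|^3e^{|\xi|}+|\xi'|^3e^{|\xi'|}\big]\le C_0\lambda^3\varphi'(0).$$

By convexity, again for small $\lambda$,

$$\mathbb E\varphi(\xi'+2C_0\lambda^3)-\mathbb E\varphi(\xi')\ge2C_0\lambda^3\varphi'(0)\,\mathbb Ee^{-|\xi'|}\ge C_0\lambda^3\varphi'(0).$$

Hence $\mathbb E\varphi(\xi)\le\mathbb E\varphi(\xi'+2C_0\lambda^3)$. Apply this for $i=1,\dots,N$. Adding $2C_0\lambda^3$ at every site amounts to lowering $h$ by $C_0\lambda^2$. The two orders of $\xi,\xi'$ give the two bounds. ∎

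## 4. Blocks cut by a random clock

Let $p\in(0,1)$, and let $T$ be independent of the path, with the following law.

* For the walk, $T/2$ is geometric on $\{1,2,\dots\}$ with success probability $p$.
* For Brownian motion, $T/2$ is exponential with rate $p$.

From now on $P$ and $E$ also cover these clocks. The *first block* is the path up to the time

$$\sigma=\inf\{t\ge T:X_t=0\}.$$

Its *sign* is $\zeta=\Delta(T)$. We have $\Delta=\zeta$ on $[T,\sigma)$. By the symmetry $X\mapsto-X$, the sign $\zeta$ is uniform on $\{0,1\}$ and independent of $\sigma$.

Let $J=\#\{1\le i\le\sigma:|S_i|\le K\}$ for the walk, and $J=L_\sigma$ for Brownian motion. The total variation of $A$ over the block is at most $\|v\|J$.

Finally, let $V=\sin^2\Theta$, with $\Theta$ uniform on $(0,\pi/2)$. This is an arcsine variable.

**Lemma 5.**

1. *For the walk, $\sigma/2$ has mass function $\kappa_p$, and for Brownian motion it has density $f_p$, where*
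$$\kappa_p(d)=E\big[pV(1-pV)^{d-1}\big]\quad(d\ge1),\qquad f_p(t)=E\big[pVe^{-pVt}\big]\quad(t\ge0).$$
2. *In both cases $EA_\sigma=\bar v/\sqrt p$.*
3. *In both cases $Ee^{c\sqrt p\,J}\le3$ and $Ee^{cpT}\le3$, for some $c>0$ depending only on $K$.*

*Proof.* The elementary integral $E[1/(x+yV)]=1/\sqrt{x(x+y)}$ gives

$$E\Big[\frac{yV}{x+yV}\Big]=1-\sqrt{\frac{x}{x+y}}\qquad(x,y>0).\tag{1}$$

For both clocks, $Ee^{cpT}\le1/(1-2c)$ when $c<1/2$. We prove the other claims separately for the two paths.

*The walk.* Mark each of the times $2,4,\dots$ independently with probability $p$, and let $T$ be the first mark. Count the right endpoint of an excursion from $0$ as part of that excursion. Then $\sigma$ is the end of the first marked excursion.

Half the length of an excursion has generating function $\chi(z)=1-\sqrt{1-z}$. Restricted to the event that the excursion is unmarked, this becomes $\chi((1-p)z)$. Therefore, for $0<z<1$,

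$$Ez^{\sigma/2}=\frac{\chi(z)-\chi((1-p)z)}{1-\chi((1-p)z)}=1-\sqrt{\frac{1-z}{1-z+pz}} .$$

By (1) with $x=1-z$ and $y=pz$, this equals $\sum_d\kappa_p(d)z^d$.

An excursion is marked with probability $1-\chi(1-p)=\sqrt p$. So the block contains $1/\sqrt p$ excursions on average. An excursion visits each site once on average, because counting measure is invariant for the walk. Wald's identity gives part 2.

Let $I$ be the number of visits of one excursion to $[-K,K]$. It has an exponential tail, since from any nonzero site of the layer the walk goes straight to $0$ with probability at least $2^{-K}$. So for $c$ small and $s=c\sqrt p$ we have $E[e^{sI}-1]\le\sqrt p/2$. Hence

$$Ee^{sJ}=\frac{E[e^{sI};\text{ marked}]}{1-E[e^{sI};\text{ unmarked}]}\le\frac{\sqrt p+\sqrt p/2}{\sqrt p-\sqrt p/2}=3 .$$

*Brownian motion.* We use two classical formulas, valid for $s>0$. The hitting time $T_0$ of $0$ satisfies $E_xe^{-sT_0/2}=e^{-\sqrt s|x|}$, and

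$$\int_0^\infty e^{-st/2}\,\frac{e^{-x^2/2t}}{\sqrt{2\pi t}}\,dt=\frac{e^{-\sqrt s|x|}}{\sqrt s}.$$

The Markov property at $T$ then gives

$$Ee^{-s\sigma/2}=\frac p2\int_{\mathbb R}\frac{e^{-\sqrt{s+p}\,|x|}}{\sqrt{s+p}}\,e^{-\sqrt s|x|}\,dx=1-\sqrt{\frac s{s+p}} .$$

By (1) with $x=s$ and $y=p$, this is the Laplace transform of $f_p$.

Finally $J=L_\sigma=L_T$, which has the law of $|B_T|$ by Lévy's identity. By the second formula above, $|B_T|$ is exponential with mean $1/\sqrt p$. This gives parts 2 and 3. ∎

## 5. Each model is close to its skeleton

Repeat the construction after $\sigma$, with fresh clocks. By the strong Markov property this cuts the path into i.i.d. blocks. Write $0=\sigma_0<\sigma_1<\cdots$ for their endpoints, and $T_k,\zeta_k,J_k$ for the variables of block $k$. Round the endpoints down to even integers, and set

$$\tau_k=2\lfloor\sigma_k/2\rfloor,\qquad M=\min\{k:\tau_k\ge N\}=\min\{k:\sigma_k\ge N\}.$$

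Let $\bar\Delta=\zeta_k$ on $[\tau_{k-1},\tau_k)$. The *skeleton* with reward $b\in\mathbb R$ per block is defined by

$$\bar H_N=\mathcal E_N(\bar\Delta)+bM,\qquad G_p^X(b,\lambda,h)=\limsup_N\frac1N\,\mathbb E\log Ee^{\bar H_N}.$$

Since $\sigma_k\ge T_1+\dots+T_k$, the variable $M$ has all exponential moments, so these expectations are finite. Clearly $G_p^X$ is nondecreasing in $b$.

We use two clock rates, $a$ and $a'=a/(1-a)$. Recall that $a=\varepsilon^4$.

**Lemma 6.** *For every $Q'\ge1$ there is $C_*$ such that the following holds for all small $a$. If $X\in\{S,B\}$, $p\in\{a,a'\}$ and $\|v\|,\lambda,|h|\le Q'a$, then*

$$\theta\,G_p^X\Big(\frac{\bar v}{\sqrt a}-C_*\varepsilon^3,\ \frac\lambda\theta,\ h\Big)\ \le\ F^X(v,\lambda,h)\ \le\ \frac1\theta\,G_p^X\Big(\frac{\bar v}{\sqrt a}+C_*\varepsilon^3,\ \theta\lambda,\ h\Big).$$

*Proof.* Hölder's inequality with the conjugate exponents $\theta$ and $\theta/\varepsilon$ gives

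$$Ee^{H_N}\le\big(Ee^{\theta\bar H_N}\big)^{1/\theta}\big(Ee^{(\theta/\varepsilon)(H_N-\bar H_N)}\big)^{\varepsilon/\theta},$$

$$Ee^{\bar H_N/\theta}\le\big(Ee^{H_N}\big)^{1/\theta}\big(Ee^{-(1/\varepsilon)(H_N-\bar H_N)}\big)^{\varepsilon/\theta}.$$

We claim that for each $u\in\{\theta/\varepsilon,\,-1/\varepsilon\}$ there is a reward $b=\bar v/\sqrt a+O(\varepsilon^3)$ such that

$$\sup_N\ \mathbb EEe^{u(H_N-\bar H_N)}<\infty.\tag{2}$$

This implies the lemma. Indeed, apply $N^{-1}\mathbb E\log$ to the two inequalities. By (2) and Jensen's inequality, the last factors contribute at most $O(1/N)$. Moreover $\theta^{\pm1}\bar H_N$ is the skeleton Hamiltonian with parameters $(\theta^{\pm1}b,\theta^{\pm1}\lambda,h)$. Finally $\theta^{\pm1}b=\bar v/\sqrt a+O(\varepsilon^3)$, because $b=O(\varepsilon^2)$.

To prove (2), first integrate out $R$. Within block $k$, the functions $\Delta$ and $\bar\Delta$ can differ only on $[\sigma_{k-1},\sigma_{k-1}+T_k)\cup[\tau_k,\sigma_k)$. This set has length at most $T_k+2$. Also $2u^2\lambda^2+2|u|\lambda|h|\le C_1\varepsilon^2a$ for a constant $C_1$, since $|u|\le2/\varepsilon$. The Gaussian integral therefore gives

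$$\mathbb Ee^{u(H_N-\bar H_N)}\le\exp\Big(u(A_N-bM)+C_1\varepsilon^2a\sum_{k=1}^M(T_k+2)\Big).\tag{3}$$

Next consider one block. By Lemma 5(2), $b_0:=EA_\sigma=\bar v/\sqrt a+O(\varepsilon^6)$. Put

$$Y_k=u\,(A_{\sigma_k}-A_{\sigma_{k-1}}-b_0)+C_1\varepsilon^2a\,(T_k+2),\qquad W_k=1+\sqrt a\,J_k+aT_k .$$

The pairs $(Y_k,W_k)$ are i.i.d., with

$$|Y_k|\le C\varepsilon W_k,\qquad EY_k\le C\varepsilon^2.$$

By Lemma 5(3) and the Cauchy–Schwarz inequality, $Ee^{cW_k}\le C$. From $e^y\le1+y+y^2e^{|y|}$ we obtain, for small $a$ and a constant $C_2$,

$$Ee^{Y_k}\le1+C_2\varepsilon^2 .$$

Choose $b=b_0+(C_2+1)\varepsilon^2/u$. This equals $\bar v/\sqrt a+O(\varepsilon^3)$, as required.

Each block $k<M$ now contributes $U_k=Y_k-(C_2+1)\varepsilon^2$ to the exponent in (3), and $Ee^{U_k}\le e^{-\varepsilon^2}$. Block $M$, which may be incomplete, contributes at most $C\varepsilon W_M$. Sum over the values $m$ of $M$, drop the indicator of $\{M=m\}$, and use independence:

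$$\mathbb EEe^{u(H_N-\bar H_N)}\le\sum_{m\ge1}Ee^{U_1+\dots+U_{m-1}+C\varepsilon W_m}\le\frac{Ee^{C\varepsilon W_1}}{1-e^{-\varepsilon^2}} .$$

For small $a$ the right side is finite, and it does not depend on $N$. This proves (2). ∎

## 6. The two skeletons are close

**Lemma 7.** *For all small $a$, all $b\le1$ and all $\lambda,h$,*

$$G_a^S(b,\lambda,h)\le G_a^B(b+2a,\lambda,h),\qquad G_{a'}^B(b,\lambda,h)\le G_a^S(b+4a,\lambda,h).$$

*Proof.* We compare the partition functions for fixed $R$ and $N$. The signs $\zeta_k$ are fair coins, independent of each other and of the endpoints. Averaging over them gives, for both models,

$$Ee^{\bar H_N}=\sum_{m\ge1}\ \sum_{0=n_0\le\dots\le n_{m-1}<N/2\le n_m}\pi(n)\prod_{k=1}^me^b\,\psi(n_{k-1},n_k).\tag{4}$$

Here $\pi(n)=P(\tau_k=2n_k\text{ for }1\le k\le m)$, and

$$\psi(i,j)=\tfrac12\big(1+\exp\mathcal E_N(\mathbf 1_{[2i,2j)})\big)>0,\qquad\psi(i,i)=1 .$$

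Only $\pi$ depends on the model. Write $d_k=n_k-n_{k-1}$. By Lemma 5(1),

$$\pi^S_p(n)=\prod_{k=1}^m\kappa_p(d_k),\qquad \pi_p^B(n)=\int_{\prod_{k=1}^m[n_k,n_k+1)}\ \prod_{k=1}^mf_p(t_k-t_{k-1})\,dt_1\cdots dt_m,$$

where $\kappa_p(0)=0$, $t_0=0$, and $f_p=0$ on $(-\infty,0)$. The domain of integration has volume $1$, and on it $|t_k-t_{k-1}-d_k|<1$.

*First inequality.* If $d\ge1$ and $|t-d|<1$, then

$$(1-aV)^{d-1}\le e^{-aV(d-1)}\le e^{2a}e^{-aVt}.$$

So $\kappa_a(d)\le e^{2a}f_a(t)$, and hence $\pi_a^S(n)\le e^{2am}\pi_a^B(n)$. Insert this in (4).

*Second inequality.* Since $a=a'/(1+a')$, we have $e^{-a'V}\le1/(1+a'V)\le1-aV$. Therefore

$$f_{a'}(t)\le(1+a')\,\kappa_a(d)\qquad\text{if }d\ge1\text{ and }|t-d|<1 .$$

For a step with $d_k=0$ we use $f_{a'}\le a'$, so such a step has weight at most $a'e^b$ in (4).

The last step of a sequence in (4) is positive. Hence every sequence arises in exactly one way from a strictly increasing one, by inserting some number of zero steps before each positive step. Summing over these insertions bounds the Brownian sum (4) by the walk's sum (4), with $e^b$ replaced by

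$$e^b\,\frac{1+a'}{1-a'e^b}.$$

For $b\le1$ and small $a$ this is at most $e^{b+4a}$, because $1+e<4$. ∎

## 7. Proof of Proposition 2

Apply Lemma 4 at $(a\beta,a\lambda,ah)$. Uniformly in $|\beta|\le Q$, its potentials satisfy

$$\|v^\pm\|=O(a),\qquad \bar v^{\,\pm}/\sqrt a=\beta\Sigma\,\varepsilon^2+O(\varepsilon^6).$$

Fix $Q'\ge4Q+Q|\Sigma|+1$ such that $\|v^\pm\|\le Q'a$, and let $C_*$ be the constant of Lemma 6. Take $a$ so small that $(2C_*+2)\varepsilon\le1$, $C_0Q^2a\le1$ and $4a\le\varepsilon^3$. Then Lemma 6 covers all the parameters below.

Use, in order, Lemma 4, Lemma 6 for $S$, Lemma 7, and Lemma 6 for $B$. The last argument of $F$ and $G$ is $a(h-C_0\lambda^2a)$ throughout, and we omit it. For small $a$,

$$\begin{aligned}
\Psi(a\beta,a\lambda,ah)&\le F^S(v^+,a\lambda)\\
&\le\theta^{-1}G_a^S\big(\beta\Sigma\varepsilon^2+(C_*+1)\varepsilon^3,\ \theta a\lambda\big)\\
&\le\theta^{-1}G_a^B\big(\beta\Sigma\varepsilon^2+(C_*+2)\varepsilon^3,\ \theta a\lambda\big)\\
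&\le\theta^{-2}F^B\big(a[\beta\Sigma+(2C_*+2)\varepsilon],\ \theta^2a\lambda\big).
\end{aligned}$$

The other halves of the same lemmas, with last argument $a(h+C_0\lambda^2a)$, give

$$\begin{aligned}
\Psi(a\beta,a\lambda,ah)&\ge F^S(v^-,a\lambda)\\
&\ge\theta\,G_a^S\big(\beta\Sigma\varepsilon^2-(C_*+1)\varepsilon^3,\ a\lambda/\theta\big)\\
&\ge\theta\,G_{a'}^B\big(\beta\Sigma\varepsilon^2-(C_*+2)\varepsilon^3,\ a\lambda/\theta\big)\\
&\ge\theta^{2}F^B\big(a[\beta\Sigma-(2C_*+2)\varepsilon],\ a\lambda/\theta^2\big).
\end{aligned}$$

Since $F^B=\tilde\Psi\ge0$, the prefactors $\theta^{-2}$ and $\theta^2$ may be dropped. Scaling and monotonicity in $h$ (Lemma 3) now give Proposition 2 with $C=\max\{2C_*+2,\ C_0Q^2\}$. This completes the proof of Theorem 1. ∎
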